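\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\leaf}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cat}{cat}
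\DeclareMathOperator{\Tub}{Tub}

\begin{document}

\title[Homotopy groups of leaves]{Homotopy groups of leaves of singular Riemannian foliations and applications to rational ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the inclusion of any leaf of a singular Riemannian foliation on a compact manifold is injective on rational homotopy groups in all sufficiently high degrees. As an application, every leaf of a singular Riemannian foliation on a sphere, or on any compact, simply connected, rationally elliptic manifold, is rationally elliptic. For closed foliations on compact, simply connected manifolds we also determine exactly which groups are fundamental groups of leaves, and which are fundamental groups of principal leaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The orbits of a compact, connected Lie group have a very special topology. Their fundamental groups have a center of finite index, and only finitely many of their homotopy groups are infinite. The leaves of a singular Riemannian foliation need not be homogeneous, and every compact manifold $L$ is a leaf in $L\times\sphere^2$. What one can hope for is that the part of the homotopy of a leaf which \emph{dies in the ambient manifold} is as small as it is for an orbit.

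In degree one, this is the content of a theorem of Galaz-Garc\'ia and Radeschi \cite[Theorem~A]{GGR}. For a closed singular Riemannian foliation on a compact, simply connected manifold, they showed that the fundamental group of a principal leaf is the product of an abelian group and a finite $2$-step nilpotent $2$-group. Khalili Samani and Radeschi \cite{KSR} restricted the $2$-group further. They also proved that principal leaves are nilpotent spaces and that every leaf has a nilpotent finite cover. These results do not bound the ranks of the higher homotopy groups of a leaf, even when the ambient manifold is a round sphere.

In this paper we treat all degrees and all leaves, and we bring the result in degree one to its final form. For a leaf $L\subseteq M$ and $j\geq2$, set
\[
\kappa_j(L)=\dim\ker\big(\pi_j(L)\otimes\QQ\to\pi_j(M)\otimes\QQ\big).
\]
Our main result is the following.

\begin{theorem}\label{T:main}
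Let $L$ be any leaf of a closed singular Riemannian foliation $\fol$ on a compact, simply connected Riemannian manifold $M$. Then $\pi_j(L)\to\pi_j(M)$ has finite kernel for all but finitely many $j$, and $\sum_{j\geq 2}\kappa_j(L)<\infty$. Moreover, $\kappa_j(L)=0$ for every even $j>2\dim\fol$, and
\begin{equation}\label{E:main}
b_1(L)+2\sum_{i\geq1}\kappa_{2i+1}(L)\leq\dim L.
\end{equation}
\end{theorem}

Equality holds in \eqref{E:main} for the orbits $T^a\times(\sphere^2)^c$ of linear actions of $T^a\times\SO(3)^c$ on spheres of dimension at least $4$. The word ``finite'' cannot be replaced by ``trivial'', as the leaf $\sphere^2\subset\sphere^3$ shows.

We call a connected manifold $X$ \emph{rationally elliptic} if $\bigoplus_{j\geq2}\pi_j(X)\otimes\QQ$ is finite dimensional. Theorem~\ref{T:main} shows that this property passes to the leaves.

\begin{corollary}\label{C:elliptic}
Let $L$ be any leaf of a closed singular Riemannian foliation on a compact, simply connected, rationally elliptic Riemannian manifold. Then $L$ is rationally elliptic. Moreover, $\pi_j(L)$ is finite for $j\geq2\dim L$, and
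\[
\chi(L)\geq0,\qquad \sum_j b_j(L)\leq2^{\dim L}.
\]
\end{corollary}

The corollary applies, with any metric, to spheres and more generally to compact, simply connected homogeneous spaces and biquotients. In codimension one, the ellipticity of the leaves goes back to Grove and Halperin \cite{GH}. For the fibers of a fibration, it follows from work of Gottlieb \cite{Go} and of F\'elix and Halperin \cite{FH}, on which our proof builds.

Grove, Wilking and Yeager \cite[Problem~4.8]{GWY} asked whether the leaves of a closed singular Riemannian foliation on a compact (simply connected) manifold of almost nonnegative curvature are finitely covered by rationally elliptic nilpotent spaces. The nilpotency was settled in \cite{KSR}. The ellipticity was left open there, with the remark that it would imply the Bott--Grove--Halperin conjecture, which predicts that the ambient manifold is rationally elliptic. Corollary~\ref{C:elliptic} gives the converse. Thus, for simply connected manifolds, the problem is equivalent to that conjecture, and its answer is affirmative on each manifold for which the conjecture holds.

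Our next result is the sharp version of \cite[Theorem~A]{GGR}.

\begin{theorem}\label{T:groups}
Let $\Gamma$ be a finitely generated group. In the class of closed singular Riemannian foliations on compact, simply connected Riemannian manifolds, the following hold:
\begin{enumerate}
\item $\Gamma$ is the fundamental group of some leaf if and only if its center has finite index.
\item $\Gamma$ is the fundamental group of some principal leaf if and only if it has generators $k_1,\dots,k_r$ such that $k_ik_jk_i^{-1}\in\{k_j,k_j^{-1}\}$ for all $i,j$.
\end{enumerate}
In both cases, every such group is realized by an isometric action of a compact, connected Lie group.
\end{theorem}

The necessity of the condition in (2) is contained in the proof of \cite[Theorem~A]{GGR}, and a family of examples is given in \cite[Section~4]{KSR}. What we add is that there is no further obstruction. The groups in (1) are the familiar fundamental groups of compact homogeneous spaces, and the new point there is necessity: the earlier results only show that the fundamental group of a non-principal leaf is virtually abelian.

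\begin{corollary}\label{C:tori}
Every aspherical leaf of a closed singular Riemannian foliation on a compact, simply connected Riemannian manifold is homeomorphic to a torus.
\end{corollary}

For principal leaves this is \cite[Corollary~B]{GGR}. Corro \cite{Co} showed that the other leaves of a foliation by aspherical manifolds are, outside dimension $4$, homeomorphic to flat manifolds. By Corollary~\ref{C:tori}, no flat manifold other than a torus occurs.

Finally, injectivity in high degrees requires neither closed leaves nor a simply connected ambient manifold.

\begin{theorem}\label{T:general}
Let $L$ be any leaf of a singular Riemannian foliation, not necessarily closed, on a compact Riemannian manifold $M$. Then $\kappa_j(L)=0$ for all sufficiently large $j$. If $M$ is simply connected, then $\sum_{j\geq2}\kappa_j(L)<\infty$; if $M$ is also rationally elliptic, then so is $L$.
\end{theorem}

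The idea behind Theorem~\ref{T:main} is to attach to each point $p\in M$ the pointed space $(L_p,p)$, where $L_p$ is the leaf through $p$. For a regular Riemannian foliation, after passing to holonomy covers, this yields a bundle over $M$ with a section, the graph of the foliation (cf.~\cite{Wi}). For a singular foliation the homotopy type of $L_p$ jumps. However, it jumps by leaves of foliations on spheres of smaller dimension, and these are rationally elliptic by induction. Rationally, the highly connected covers of the leaves therefore still form a fibration over $M$ with a section. This forces every class of high degree which dies in $M$ to be a Gottlieb element, and such elements are scarce.

\bigskip
Section~\ref{S:prelim} states the results that we use from the literature. Theorem~\ref{T:groups} and Corollary~\ref{C:tori} are proved in Section~\ref{S:pi1}. The fibration just described is constructed in Section~\ref{S:covers}, and Theorem~\ref{T:main} and Corollary~\ref{C:elliptic} are deduced in Section~\ref{S:higher}. Section~\ref{S:nonclosed} is devoted to Theorem~\ref{T:general}. Ambient manifolds and leaves are always connected and have empty boundary.

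\section{Preliminaries}\label{S:prelim}

Our general references are \cite{Mo} for foliations, \cite{FHT} for rational homotopy theory and \cite{GJ} for simplicial sets. The universal cover of a space $X$ is denoted by $\tilde X$.

\subsection{Singular Riemannian foliations}\label{SS:srf}
A \emph{singular Riemannian foliation} $\fol$ on a compact Riemannian manifold $M$ is a partition into connected, injectively immersed submanifolds, the \emph{leaves}, with two properties. Their tangent spaces are spanned by a family of smooth vector fields on $M$, and a geodesic which is orthogonal to one leaf is orthogonal to every leaf it meets. The largest dimension of a leaf is $\dim\fol$. The foliation is \emph{closed} if its leaves are compact, and we assume this until Section~\ref{S:nonclosed}.

Leaves are equidistant, that is, $d(p,L)=d(L_p,L)$ for every point $p$ and every leaf $L$. Hence the union of the leaves that meet an open ball $B_r(p)$ is the open $r$-tube $\Tub_r(L_p)$.

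For each leaf $L$ we fix $\epsilon(L)>0$, less than the injectivity radius of $M$, and so small that the following holds (see \cite[Chapter~6]{Mo}, \cite[Section~2.4]{GGR}, \cite{MR}). The tube $\Tub_{\epsilon(L)}(L)$ is a tubular neighborhood and, for each leaf $L'$ in it, the foot-point projection is a fiber bundle
\begin{equation}\label{E:foot}
F\to L'\to L.
\end{equation}
The fiber $F$ is compact. Each of its components is either a point or diffeomorphic to a leaf of the \emph{infinitesimal foliation}, which is a closed singular Riemannian foliation on the round unit sphere of a normal space to $L$.

By \cite[Theorem~A]{KSR}, if $M$ is simply connected, then every leaf is finitely covered by a nilpotent space. A nilpotent finite complex has finitely generated homotopy groups \cite[Section~II.2]{HMR}, so we have the following.

\begin{prop}\label{P:fg}
If $M$ is simply connected, then every homotopy group of every leaf is finitely generated.
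\end{prop}

\subsection{The regular stratum}\label{SS:regular}
The leaves of dimension $\dim\fol$ form an open set $M_0$, whose complement is a finite union of submanifolds of codimension at least $2$, the \emph{singular strata}. A leaf in $M_0$ is \emph{principal} if it has trivial holonomy. Principal leaves fill an open dense set. If $L_0$ is one of them, the Borel construction on the transverse frame bundle gives, up to homotopy, a fibration
\begin{equation}\label{E:molino}
L_0\stackrel{\iota}{\longrightarrow}M_0\longrightarrow\mathcal B
\end{equation}
over the classifying space of the orbifold $M_0/\fol$ (see \cite[Section~2.5]{GGR}). An open union of leaves in $M_0$ corresponds to the restriction of this fibration to an open subset of $\mathcal B$.

For any fibration with connected fiber $i:F\to E$, the group $\pi_1(E)$ acts on $\pi_1(F)$, naturally with respect to maps of fibrations, and
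\begin{equation}\label{E:crossed}
i_*(g\cdot a)=g\,i_*(a)\,g^{-1},\qquad i_*(b)\cdot a=bab^{-1}
\end{equation}
for $g\in\pi_1(E)$ and $a,b\in\pi_1(F)$ (see \cite[Section~2.6]{BHS}). In particular, $\ker i_*$ is central in $\pi_1(F)$.

\subsection{Rational homotopy}\label{SS:rational}
In this subsection all spaces are simply connected. We write $X\to X_\QQ$ for a rationalization. For simplicial sets we use the functorial one of \cite[Chapter~V]{BK}. The rational category $\cat_0X$ is the Lusternik--Schnirelmann category of $X_\QQ$, normalized to be $0$ for a point.

A class $\alpha\in\pi_j(Z)$ is a \emph{Gottlieb element} if $(\alpha,\id):\sphere^j\vee Z\to Z$ extends to $\sphere^j\times Z$. If $\ell:X\to Z$ is a rationalization, it suffices that $(\alpha,\ell)$ extend to $\sphere^j\times X$. Indeed, we may take $\ell$ to be an inclusion of CW complexes. The pair $(\sphere^j\times Z,\ \sphere^j\times X\cup *\times Z)$ then has no rational homology, and the groups $\pi_i(Z)$ are rational vector spaces, so all obstruction groups vanish.

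We will use the following theorems. The first two need no finite type hypothesis.

\begin{enumerate}
\item[(R1)] If $H_j(X;\QQ)=0$ for $j>m$, then $\cat_0X\leq m/2$. If $X'\to X$ is injective on rational homotopy groups, then $\cat_0X'\leq\cat_0X$ (\cite{FH}, \cite[Sections~27, 28]{FHT}).
\item[(R2)] If $\cat_0X<\infty$, then the Gottlieb elements of $X_\QQ$ vanish in even degrees and span a subspace of $\pi_*(X_\QQ)$ of dimension at most $\cat_0X$ (\cite{FH}, \cite[Proposition~28.8]{FHT}).
\item[(R3)] If $X$ has finite Betti numbers and $\cat_0X<\infty$, then every solvable ideal $I$ of the graded Lie algebra $\pi_*(\Omega X)\otimes\QQ$ satisfies $\dim I_{\mathrm{even}}\leq\cat_0X$ (\cite{FHJLT}, \cite[Section~36]{FHT}).
\item[(R4)] If $\pi_*(X)\otimes\QQ$ is finite dimensional and $H_j(X;\QQ)=0$ for $j>m$, then $\pi_j(X)\otimes\QQ=0$ for $j\geq2m$, $\dim H^*(X;\QQ)\leq2^m$ and $\chi(X)\geq0$ (\cite{FrH}, \cite[Section~32]{FHT}, \cite[Chapter~2]{FOT}).
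\end{enumerate}

\subsection{Homotopy colimits}\label{SS:hocolim}
Let $\cP$ be a partially ordered set with classifying space $|\cP|$, and let $\sX$ be a functor from $\cP$ to simplicial sets. We write $h\sX$ for the geometric realization of its homotopy colimit. There is a natural map $h\sX\to|\cP|$, whose fiber over a vertex $B$ is $|\sX(B)|$. The construction commutes with taking the product with a fixed simplicial set, and it turns objectwise weak equivalences into weak equivalences. We denote by $S(X)$ the singular complex of a space $X$. Two further properties will be needed.

\begin{enumerate}
\item[(H1)] If $\sX(B')\to\sX(B)$ is a weak equivalence whenever $B'\leq B$, then $|\sX(B)|$ maps by a weak equivalence to the homotopy fiber of $h\sX\to|\cP|$ over $B$ (\cite[Section~1]{Qu}, \cite[Lemma~IV.5.7]{GJ}).
\item[(H2)] Let $\sX(B)=S(U_B)$, where $B\mapsto U_B$ is an order preserving family of open subsets of a space $X$. Suppose that, for each $x\in X$, the set $\{B:x\in U_B\}$ is non-empty and directed downwards. Then the natural map $h\sX\to X$ is a weak equivalence (\cite[Theorem~A.3.1]{Lu}; cf.~\cite{DI}).
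\end{enumerate}

\section{The fundamental group of a leaf}\label{S:pi1}

\subsection*{Proof of Theorem~\ref{T:groups}}
We first show that the two conditions are necessary and then construct the examples. Let $\fol$ be a closed singular Riemannian foliation on a compact, simply connected manifold $M$.

\medskip
\noindent\textit{Necessity in (2).}
We recall the argument of \cite[Section~4]{GGR}. Let $L_0$ be a principal leaf and $\Gamma_0=\pi_1(L_0)$. By transversality, $\pi_1(M_0)$ is normally generated by the meridians of the strata of codimension $2$. As shown in \cite{GGR}, each meridian can be chosen as the fiber of a circle bundle whose total space is a principal leaf. In the fundamental group of the total space of a circle bundle, the class of the fiber has no conjugates other than itself and possibly its inverse. Transporting these classes to $L_0$ in the fibration \eqref{E:molino}, we obtain elements $k_1,\dots,k_s\in\Gamma_0$ with this same property, whose images normally generate $\pi_1(M_0)$.

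By exactness, $\iota_*(\Gamma_0)$ is normal in $\pi_1(M_0)$, so $\iota_*$ is onto. The normal subgroup $\langle k_1,\dots,k_s\rangle$ therefore has normal image, and it also maps onto $\pi_1(M_0)$. Hence $\Gamma_0$ is generated by the $k_i$ and the central subgroup $\ker\iota_*$. As $\Gamma_0$ is finitely generated, finitely many elements of $\ker\iota_*$ suffice, and we get generators as in (2).

\medskip
\noindent\textit{Necessity in (1).}
Let $L$ be any leaf, $U=\Tub_{\epsilon(L)}(L)$ and $U_0=U\cap M_0$. Choose a principal leaf $L_0\subseteq U_0$ and a base point on it. Each of the generators of $\Gamma_0=\pi_1(L_0)$ found above has a centralizer of index at most $2$. Thus the center $Z(\Gamma_0)$ has finite index in $\Gamma_0$.

The restriction of \eqref{E:molino} to $U_0$ gives an action of $\pi_1(U_0)$ on $\Gamma_0$, which by naturality factors through $\pi_1(M_0)$. Since $\iota_*$ is onto, the second identity in \eqref{E:crossed} shows that this action is by inner automorphisms. In particular, it fixes $Z(\Gamma_0)$ pointwise. By the first identity, the image of $Z(\Gamma_0)$ in $\pi_1(U_0)$ is central.

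The singular strata have codimension at least $2$, so $\pi_1(U_0)\to\pi_1(U)\cong\pi_1(L)$ is onto. Hence the image of $Z(\Gamma_0)$ in $\pi_1(L)$ is central. The map $\Gamma_0\to\pi_1(L)$ is induced by the bundle \eqref{E:foot}, whose fiber has finitely many components, so its image has finite index. Therefore the image of $Z(\Gamma_0)$ has finite index too.

\medskip
\noindent\textit{Sufficiency in (1).}
Choose a central subgroup $A\cong\ZZ^b$ of finite index $n$ in $\Gamma$. The transfer $t:\Gamma\to A\subset\RR^b$ restricts to multiplication by $n$ on $A$. Let $\rho:\Gamma\to\SU(q)$ be a representation with kernel $A$. Then $(t,\rho)$ embeds $\Gamma$ as a discrete subgroup of $\RR^b\times\SU(q)$. The quotient has fundamental group $\Gamma$ and is a homogeneous space of the compact, connected group $(\RR^b/nA)\times\SU(q)$. Every such space is an orbit of an orthogonal representation \cite[Chapter~0, Section~5]{Br}. After adding trivial summands, it is an orbit in a simply connected round sphere.

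\medskip
\noindent\textit{Sufficiency in (2).}
We first reduce to finite groups. If $k_i$ and $k_j$ do not commute, then each inverts the other, so that $k_j^{-2}=k_ik_jk_i^{-1}k_j^{-1}=k_i^2$. Conjugating by $k_i$ gives $k_j^4=e$, as in \cite{GGR}. Each subgroup $\langle k_j\rangle$ is normal, so the non-central generators generate a finite group. The central generators generate a group $\ZZ^b\times C$, with $C$ finite. Hence $\Gamma=\ZZ^b\times\Gamma_1$, where the finite group $\Gamma_1$ is generated by $C$ and the non-central $k_j$, and so again satisfies the condition in (2). The factor $\ZZ^b$ is realized by the standard action of $T^b$ on $(\sphere^2)^b$. Taking products, we may assume that $\Gamma$ is finite and non-trivial, and that $k_i\neq e$ for all $i$.

Embed $\Gamma$ in the unitary group of $\CC[\Gamma]$ by left multiplication. We claim that each generator $k=k_i$ lies in a circle subgroup $S_i$ normalized by $\Gamma$. Let $n$ be the order of $k$. There is a homomorphism $\omega:\Gamma\to\{\pm1\}$, taken to be trivial if $n=2$, with $gkg^{-1}=k^{\omega(g)}$ for all $g$ and $\omega(k)=1$. Let $\zeta$ be a primitive $n$-th root of unity and, for $z\in\sphere^1$, put
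\[
e_a=\frac1n\sum_{t=0}^{n-1}\zeta^{-at}k^t,\qquad u(z)=\sum_{a=0}^{n-1}z^ae_a.
\]
The $e_a$ are self-adjoint orthogonal idempotents with sum $1$. Thus $u$ is a homomorphism into the unitary elements of $\CC[\langle k\rangle]$, and $u(\zeta)=k$. Define a linear map $\sigma(z)$ of $\CC[\Gamma]$ by
\[
\sigma(z)g=g\,u(z^{\omega(g)}),\qquad g\in\Gamma.
\]
On the span of each coset $g\langle k\rangle$, this is right multiplication by $u(z)$ or by $u(z^{-1})$. Hence $\sigma$ is a unitary representation of $\sphere^1$. We have $\sigma(\zeta)g=gk^{\omega(g)}=kg$, and $h\sigma(z)h^{-1}=\sigma(z^{\omega(h)})$ for $h\in\Gamma$. So $S_i=\sigma(\sphere^1)$ proves the claim.

Embed the unitary group of $\CC[\Gamma]$ in $G=\SU(|\Gamma|+1)$ and set $H_i=S_i\Gamma$. The action of $H_i$ on the circle $H_i/\Gamma$ extends to an orthogonal action on a disk $D^2$. The $G$-manifold $D_i=G\times_{H_i}D^2$ has boundary $G/\Gamma$. The inclusion of this boundary induces the quotient map
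\[
\Gamma=\pi_1(G/\Gamma)\to\pi_1(G/H_i)=\Gamma/(\Gamma\cap S_i).
\]
Let $P$ be the complement in $\sphere^3$ of $r$ open round balls with disjoint closures. Glue $D_i\times\sphere^2$ to the $i$-th boundary component of $G/\Gamma\times P$, obtaining a closed $G$-manifold
\[
M=(G/\Gamma\times P)\cup\bigcup_{i=1}^r(D_i\times\sphere^2)
\]
with principal orbit $G/\Gamma$. By van Kampen's theorem, $\pi_1(M)$ is the quotient of $\Gamma$ by the subgroup generated by the groups $\Gamma\cap S_i$. It is trivial, because $k_i\in S_i$. An invariant metric on $M$ now gives the required foliation. \hfill$\square$

\subsection*{Proof of Corollary~\ref{C:tori}}
The fundamental group of an aspherical leaf is torsion free. Its center has finite index, so its commutator subgroup is finite by Schur's theorem, and hence trivial. The leaf is thus homotopy equivalent to a torus. A closed manifold homotopy equivalent to a torus is homeomorphic to it: see \cite{HW} in dimensions at least $5$, \cite[Section~11.5]{FQ} in dimension $4$, and \cite{Wa} together with the Poincar\'e conjecture in dimension $3$. \hfill$\square$

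\begin{rem}
Theorem~A of \cite{GGR} is stated for regular leaves, and this has to be read as ``principal'', as it is in \cite{KSR}. For the action of $\SO(3)$ on a sphere $\sphere^6$ of harmonic cubic polynomials, the orbit of $xyz$ has maximal dimension. Its fundamental group is the binary tetrahedral group, which is not nilpotent.
\end{rem}

\section{Highly connected covers of the leaves}\label{S:covers}

Fix an integer $N\geq1$. An \emph{$N$-connected cover} of a connected space $X$ is a map $Y\to X$ such that $Y$ is $N$-connected and $\pi_j(Y)\to\pi_j(X)$ is bijective for $j>N$. The goal of this section is the following result.

\begin{prop}\label{P:key}
Let $\fol$ be a closed singular Riemannian foliation on a compact manifold $M$. Suppose that all the projections \eqref{E:foot} induce isomorphisms on $\pi_j\otimes\QQ$ for $j>N$. Let $L$ be a leaf, let $Y\to L$ be an $N$-connected cover with $Y$ a CW complex, and let $g:Y\to M$ be its composite with the inclusion. Then every element of the kernel of $g_*:\pi_j(Y)\to\pi_j(M)$, $j>N$, maps to a Gottlieb element of $Y_\QQ$.
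\end{prop}

We need a model for connected covers in which the base point is allowed to move. Given a path connected space $X$ and a subspace $A$, let
\[
R(A,X)\subseteq S(A)\times S(X)
\]
be the simplicial set of pairs $(\sigma:\Delta^n\to A,\ \tau:\Delta^n\to X)$ that agree on the $N$-skeleton of $\Delta^n$. It is functorial for maps of pairs, and it is empty if $A$ is. The first projection has the natural section $\sigma\mapsto(\sigma,\sigma)$, which we call the \emph{diagonal}.

\begin{lem}\label{L:R}\hfill
\begin{enumerate}
\item If $A$ is contractible, then the second projection $R(A,X)\to S(X)$ is an $N$-connected cover.
\item If $X$ is $N$-connected, then $R(A,X)\to S(A)\times S(X)$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $R(A,X)\to S(A)$ is a Kan fibration. Let $\sigma:\Delta^n\to A$ be given, and let $\tau$ be a map from a horn of $\Delta^n$ to $X$ that agrees with $\sigma$ on the $N$-skeleton of the horn. If $n\leq N+1$, the two maps agree on the whole horn, and we extend $\tau$ by $\sigma$. If $n\geq N+2$, the horn contains the $N$-skeleton of $\Delta^n$, and any extension of $\tau$ will do.

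The fiber over $a\in A$ is the Eilenberg subcomplex $R(\{a\},X)\subseteq S(X)$ of simplices that send the $N$-skeleton to $a$. It is a Kan complex with only one simplex in each dimension at most $N$, so it is $N$-connected. For $j>N$, it contains all simplices that represent elements of $\pi_j(S(X),a)$ and all homotopies between them. Hence it is an $N$-connected cover of $S(X)$.

If $A$ is contractible, the inclusion of a fiber in $R(A,X)$ is a weak equivalence, which gives (1). The map in (2) is a map of fibrations over $S(A)$ that is a weak equivalence on every fiber.
\end{proof}

\subsection*{Proof of Proposition~\ref{P:key}}
Let $\cP$ be the set of open balls $B=B_r(p)$ with $p\in M$ and $0<r<\epsilon(L_p)$, ordered by inclusion. These balls are contractible and form a basis of the topology of $M$. Let $\hat B$ be the union of the leaves that meet $B$. This set is monotone in $B$, and it equals $\Tub_r(L_p)$. Define four functors from $\cP$ to simplicial sets:
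\begin{align*}
\sY(B)&=S(g^{-1}B), & \sD(B)&=R(g^{-1}B,Y),\\
\sM(B)&=S(B), & \sE(B)&=R(B,\hat B)_\QQ.
\end{align*}
Here $R(B,\hat B)$ is simply connected by Lemma~\ref{L:R}(1).

If $g^{-1}B$ is non-empty, then $B$ meets $L$, so $g(Y)\subseteq L\subseteq\hat B$. In this case $g$ induces a map $\sD(B)\to R(B,\hat B)\to\sE(B)$. Otherwise $\sD(B)$ is empty. We obtain a natural transformation $\mu:\sD\to\sE$. With the diagonals $\delta$ and $s$, it forms a commutative square
\begin{equation}\label{E:square}
\begin{array}{ccc}
\sY&\stackrel{\delta}{\longrightarrow}&\sD\\[2pt]
{\scriptstyle g}\big\downarrow&&\big\downarrow{\scriptstyle\mu}\\[2pt]
\sM&\stackrel{s}{\longrightarrow}&\sE.
\end{array}
\end{equation}
Fix $y\in Y$ and a ball $B_0\in\cP$ centered at $g(y)$. For each of the four functors $\sX$, let $\Phi\sX$ be the homotopy fiber of $h\sX\to|\cP|$ over the vertex $B_0$. It contains $|\sX(B_0)|$, and we take the image of $y$ as its base point. Applying $\Phi$ to \eqref{E:square} gives a commutative square of pointed spaces, whose maps we denote by the same letters. Put $W=\Phi\sY$ and $Z=\Phi\sE$, and let $w$ be the composite $W\to h\sY\to Y$.

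The proof rests on three steps, which identify the corners of this square.
\begin{itemize}
\item[\emph{Step 1:}] $\Phi\sM$ is weakly contractible, and $w_*\pi_j(W)=\ker g_*$.
\smallskip
\item[\emph{Step 2:}] There is a pointed weak equivalence $e:\Phi\sD\to W\times Y$ with $e\circ\delta=(\id,w)$.
\smallskip
\item[\emph{Step 3:}] The restriction $\ell$ of $\nu=\mu\circ e^{-1}:W\times Y\to Z$ to $*\times Y$ is a rationalization.
\end{itemize}
In Step 3 and in the next paragraph, spaces are replaced by CW approximations and maps are taken up to pointed homotopy.

Assume these steps, and let $\alpha\in\pi_j(Y)$ satisfy $g_*\alpha=0$. By Step 1, $\alpha=w_*\beta$ for some $\beta\in\pi_j(W)$. The map $\nu\circ(\id,w)=\mu\circ\delta$ factors through $\Phi\sM$, so
\[
0=\nu_*(\beta,\alpha)=\nu_*(\beta,0)+\ell_*\alpha.
\]
Consequently, the map
\[
\nu\circ((-\beta)\times\id):\sphere^j\times Y\to Z
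\]
restricts to $\ell_*\alpha$ on $\sphere^j$ and to $\ell$ on $Y$. By Section~\ref{SS:rational}, $\ell_*\alpha$ is a Gottlieb element, as required.

\medskip
\noindent\textit{Proof of Step 1.}
Each $\sM(B)$ is contractible, so $h\sM\to|\cP|$ is a weak equivalence and $\Phi\sM$ is weakly contractible. It follows that the image of $\pi_j(W)$ in $\pi_j(h\sY)$ is the kernel of $\pi_j(h\sY)\to\pi_j(h\sM)$. Since $\cP$ is a basis, the balls containing a given point of $M$ form a non-empty set directed downwards. By (H2), both $h\sM\to M$ and $h\sY\to Y$ are weak equivalences. They identify $h\sY\to h\sM$ with $g$.

\medskip
\noindent\textit{Proof of Step 2.}
By Lemma~\ref{L:R}(2), the inclusion $\sD(B)\to\sY(B)\times S(Y)$ is a weak equivalence for every $B$. It induces a weak equivalence $h\sD\to h\sY\times Y$ over $|\cP|$. Let $e$ be the resulting map of homotopy fibers. The identity $e\circ\delta=(\id,w)$ holds because $\delta(\sigma)=(\sigma,\sigma)$.

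\medskip
\noindent\textit{Proof of Step 3.}
Let $B'\subseteq B$ be elements of $\cP$, with centers $p'$ and $p$. In the sequence
\[
L_{p'}\hookrightarrow\hat B'\hookrightarrow\hat B\to L_p,
\]
the first map and the last map, which is the foot-point projection, are homotopy equivalences. The composite is one of the projections \eqref{E:foot}. By hypothesis, $\hat B'\to\hat B$ is then an isomorphism on $\pi_j\otimes\QQ$ for $j>N$. By Lemma~\ref{L:R}(1), the map $R(B',\hat B')\to R(B,\hat B)$ is an isomorphism on all rational homotopy groups. Hence $\sE(B')\to\sE(B)$ is a weak equivalence. By (H1), so is $|\sE(B_0)|\to Z$.

Now consider $Y_0=R(\{y\},Y)\subseteq\sD(B_0)$. The map $e$ sends $|Y_0|$ to $*\times Y$ by a weak equivalence. Thus $\ell$ is identified with the restriction of $\mu$ to $|Y_0|$, which is the composite
\[
|Y_0|\to|R(B_0,\hat B_0)|\to|\sE(B_0)|\to Z.
\]
The first arrow is a weak equivalence by Lemma~\ref{L:R}(1), because $\hat B_0$ is a tubular neighborhood of $L$ and so $Y\to\hat B_0$ is bijective on $\pi_j$ for $j>N$. The second arrow is a rationalization, and we have just seen that the third is a weak equivalence. \hfill$\square$

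\section{The higher homotopy groups of a leaf}\label{S:higher}

We now verify the hypothesis of Proposition~\ref{P:key} by induction. The manifold need not be simply connected here.

\begin{thm}\label{T:high}
Let $L$ be a leaf of a closed singular Riemannian foliation of dimension $d\geq1$ on a compact manifold $M$. Then $\kappa_j(L)=0$ for every even $j>2d$, and
\[
\sum_{j>2d}\kappa_j(L)\leq\tfrac12\dim L.
\]
\end{thm}

\begin{proof}
Assume that the theorem holds on all manifolds of dimension less than $\dim M$. Let $\leaf$ be a component of the fiber of any of the bundles \eqref{E:foot}. We claim that
\begin{equation}\label{E:vanish}
\pi_j(\leaf)\otimes\QQ=0\qquad\text{for }j\geq2d.
\end{equation}
This is clear if $\dim\leaf\leq1$. Otherwise, $\leaf$ is a leaf of a closed singular Riemannian foliation on a sphere $\sphere^k$ with $2\leq k<\dim M$. For large $j$, the group $\pi_j(\leaf)\otimes\QQ$ injects into $\pi_j(\sphere^k)\otimes\QQ$ by the induction hypothesis, and the latter vanishes by Serre's theorem. Together with Proposition~\ref{P:fg}, this shows that $\pi_*(\tilde\leaf)\otimes\QQ$ is finite dimensional. Since $\tilde\leaf$ is a manifold of dimension at most $d$, (R4) gives \eqref{E:vanish}.

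By \eqref{E:vanish} and the homotopy exact sequence, each projection \eqref{E:foot} is an isomorphism on $\pi_j\otimes\QQ$ for $j>2d$. Thus Proposition~\ref{P:key} applies with $N=2d$. The $N$-connected cover $Y\to L$ lifts to a map $Y\to\tilde L$ which is injective on homotopy groups, so (R1) gives
\[
\cat_0Y\leq\cat_0\tilde L\leq\tfrac12\dim L.
\]
For $j>N$ we have $\pi_j(L)\otimes\QQ=\pi_j(Y_\QQ)$, and the kernel of the map to $\pi_j(M)\otimes\QQ$ is spanned by Gottlieb elements of $Y_\QQ$. Both assertions now follow from (R2).
\end{proof}

The numerical statements of the introduction also require a comparison between a leaf and its universal cover.

\begin{lem}\label{L:cover}
Let $L$ be a leaf of a closed singular Riemannian foliation on a compact, simply connected manifold. Let $b=b_1(L)$, and let $m$ be the largest degree with $H^m(\tilde L;\QQ)\neq0$. Then
\[
b+m\leq\dim L,\qquad \dim H^*(L;\QQ)\leq2^b\dim H^*(\tilde L;\QQ)<\infty,
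\]
and $\chi(L)$ is a positive rational multiple of $\chi(T^b)\chi(\tilde L)$.
\end{lem}

\begin{proof}
By Proposition~\ref{P:fg}, the simply connected manifold $\tilde L$ has finitely generated homology. By Theorem~\ref{T:groups}(1), $\pi_1(L)$ has a central, free abelian subgroup $A$ of finite index. Restriction identifies $H^1(\pi_1(L);\QQ)$ with the conjugation invariant part of $H^1(A;\QQ)$, which is all of it. Hence $A\cong\ZZ^b$. For each finite dimensional rational representation $V$ of $A$, there is a spectral sequence
\[
E_2^{p,q}=H^p\big(A;H^q(\tilde L;\QQ)\otimes V\big)\ \Longrightarrow\ H^{p+q}(\tilde L/A;V),
\]
concentrated in $p\leq b$ and $q\leq m$.

First let $V$ be the dual of $H^m(\tilde L;\QQ)$. By Poincar\'e duality on $T^b$, the corner term $E_2^{b,m}$ is the space of coinvariants of $V^*\otimes V$. It is non-zero, since the evaluation pairing is invariant, and it survives to $E_\infty$. Hence $b+m\leq\dim L$.

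Next let $V=\QQ$. Then $E_2$ is the cohomology of the cellular cochain complex of $T^b$ with local coefficients $H^*(\tilde L;\QQ)$, whose underlying space is $\Lambda^*\QQ^b\otimes H^*(\tilde L;\QQ)$. This gives the remaining assertions for $\tilde L/A$. They follow for $L$ because $\tilde L/A\to L$ is a finite cover.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:main}}
We may assume that $\dim\fol\geq1$. The groups $\pi_j(L)$ are finitely generated by Proposition~\ref{P:fg}, so every assertion except \eqref{E:main} follows from Theorem~\ref{T:high}.

Let $I$ be the kernel of the homomorphism of graded Lie algebras
\[
\pi_*(\Omega\tilde L)\otimes\QQ\to\pi_*(\Omega M)\otimes\QQ,
\]
so that $\dim I_{j-1}=\kappa_j(L)$. We have shown that the ideal $I$ is finite dimensional. As it lies in positive degrees, it is nilpotent. By (R3), (R1) and Lemma~\ref{L:cover},
\[
2\sum_{i\geq1}\kappa_{2i+1}(L)=2\dim I_{\mathrm{even}}\leq2\cat_0\tilde L\leq m\leq\dim L-b_1(L),
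\]
which is \eqref{E:main}. \hfill$\square$

\subsection*{Proof of Corollary~\ref{C:elliptic}}
For $j\geq 2$ we have $\dim\pi_j(L)\otimes\QQ\leq\kappa_j(L)+\dim\pi_j(M)\otimes\QQ$. Hence $L$ is rationally elliptic by Theorem~\ref{T:main}, and (R4) applies to $\tilde L$. With $b$ and $m$ as in Lemma~\ref{L:cover}, the finitely generated group $\pi_j(L)$ is therefore finite for $j\geq2\dim L$, and we have $\chi(\tilde L)\geq0$ and $\dim H^*(\tilde L;\QQ)\leq2^m$. The lemma then yields $\chi(L)\geq0$ and $\dim H^*(L;\QQ)\leq2^{b+m}\leq2^{\dim L}$. \hfill$\square$

\section{Foliations with non-closed leaves}\label{S:nonclosed}

\subsection*{Proof of Theorem~\ref{T:general}}
By the solution of Molino's conjecture due to Alexandrino and Radeschi \cite{AR}, the leaf closures form a closed singular Riemannian foliation on $M$. Theorem~\ref{T:high} and Theorem~\ref{T:main} give the assertions on $\kappa_j$ for its leaf $\overline L$. It is therefore enough to prove that $L\to\overline L$ has a finite dimensional kernel on $\bigoplus_{j\geq2}\pi_j\otimes\QQ$.

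The foliation restricts to a regular Riemannian foliation on the compact manifold $\overline L$, say of codimension $q$. We use the structure theorems for such foliations \cite[Chapters~4 and~5]{Mo}. Let $Q$ be a component of the transverse orthonormal frame bundle of $\overline L$. The foliation lifts to $Q$, and a lifted leaf $L'$ covers $L$. The closure $C$ of $L'$ is a fiber of a fiber bundle with total space $Q$. The foliation induced on $C$ is a Lie foliation. In particular, its lift to $\tilde C$ consists of the fibers of a fiber bundle $\tilde C\to G$ over a simply connected Lie group.

For $j\geq2$, the map $\pi_j(L)\to\pi_j(\overline L)$ factors as
\[
\pi_j(L)\cong\pi_j(L')\to\pi_j(C)\to\pi_j(Q)\to\pi_j(\overline L).
\]
The kernels of the first and third arrows are quotients of $\pi_{j+1}(G)$ and $\pi_j(\mathrm O(q))$, respectively. Their ranks have a finite sum over $j$, because Lie groups are rationally elliptic.

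The kernel of the second arrow is the image of the connecting homomorphism of a fibration with fiber $C$. For each $\alpha$ in this image, $(\alpha,\id)$ extends to a map $\sphere^j\times C\to C$ (see \cite{Go}). Lifting it to $\sphere^j\times\tilde C\to\tilde C$, we see from Section~\ref{SS:rational} that $\alpha$ maps to a Gottlieb element of $\tilde C_\QQ$. By (R1) and (R2), the ranks of these kernels add up to at most $\frac12\dim C$. Hence the composite has a kernel of finite total rank. The last assertion of the theorem follows as in the first line of the proof of Corollary~\ref{C:elliptic}. \hfill$\square$

\end{document}
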